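\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{{\rr}^n}}
\def\sph{{\mathbb S^{n-1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of the improved Berezin-Li-Yau and Kr\"oger inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 35P15; Secondary 35P20.
\endgraf {\it Key words and phrases: Riesz mean, moment of inertia, spherical average, P\'olya's conjecture}}}

\begin{center}
\begin{minipage}{11.5cm}\small
{\noindent{\bf Abstract}. Gan, Jiang and Lin strengthened the Berezin-Li-Yau and Kr\"oger inequalities in $\rn$, $n\ge2$, by terms involving the moment of inertia. We give a short proof of both results, with better constants in every dimension. In the Dirichlet case we average the Fourier density over spheres and compare two spheres at equal distance from $\{|\xi|^2=\lambda\}$. No rearrangement, isoperimetric inequality or extremal problem is needed.}
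\end{minipage}
\end{center}
\vspace{0.2cm}
\tableofcontents

\section{Introduction}
\hskip\parindent
Throughout, $\Omega$ is a non-empty bounded open subset of $\rn$, $n\ge2$, and $\omega(n)$ is the volume of the unit ball. We list the Dirichlet eigenvalues of $-\Delta$ on $\Omega$, with multiplicity, as
$$0<\lambda_1\le\lambda_2\le\cdots,$$
and, whenever the Neumann spectrum is discrete, the Neumann eigenvalues as
$$0=\gamma_1\le\gamma_2\le\cdots.$$

P\'olya's conjecture asserts that for every $k\ge1$,
\begin{equation}\label{polya}
\frac{\omega(n)|\Omega|}{(2\pi)^n}\lambda_k^{n/2}\ge k
\qquad\text{and}\qquad
\frac{\omega(n)|\Omega|}{(2\pi)^n}\gamma_k^{n/2}\le k-1.
\end{equation}
See \cite{Po61} for tiling domains, \cite{FLPS23} for balls, and the recent preprint \cite{TW26} for the Dirichlet problem on simply connected planar domains.

On general sets an integrated form of \eqref{polya} is known. The inequalities of Berezin \cite{Be72}, Li and Yau \cite{LY83} and Kr\"oger \cite{Kr92}, written for Riesz means as in Laptev \cite{La97}, say that
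\begin{equation}\label{blyk}
\sum_{k:\,\lambda_k<\lambda}(\lambda-\lambda_k)\le W(\lambda)\le\sum_{k:\,\gamma_k<\lambda}(\lambda-\gamma_k),
\qquad W(\lambda):=\frac{2}{n+2}\frac{\omega(n)|\Omega|}{(2\pi)^n}\lambda^{1+\frac n2}.
\end{equation}
Melas \cite{Me03} observed that the moment of inertia controls the gradient of the Fourier density of the Dirichlet eigenfunctions. By rearranging this density he obtained a correction term, which was refined in \cite{Il10,JL26,KVW09}, among others. Corrections that depend only on the volume were found by Frank, Larson and Pfeiffer \cite{FLP26} through an uncertainty principle, and by Wang and Xie \cite{WX26} through a frequency concentration operator. For the Neumann problem see also Harrell and Stubbe \cite{HS18}.

Put
$$I(\Omega):=\min_{a\in\rn}\int_\Omega|x-a|^2\,dx,\qquad J_1:=\frac12\left(\frac{|\Omega|}{I(\Omega)}\right)^{1/2}.$$
The main theorem of Gan, Jiang and Lin \cite[Theorem 1.1]{GJL25} states that, in the first inequality of \eqref{blyk}, $W(\lambda)$ may be multiplied by $(1-C_1(n)J_1^2/\lambda)_+$. Here $a_+=\max\{a,0\}$, $C_1(2)=\frac{157}{480}$, and for $n\ge3$,
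$$C_1(n)=\frac{5n(n+2)}{96}(1-\epsilon_n)^{n-1}(2-\epsilon_n),\qquad
\epsilon_n=\frac{\sqrt{n+2}}{8\sqrt n\,\Gamma(1+\frac n2)^{2/n}}\in(0,1).$$
We give a short proof of this theorem, with a larger constant.

\begin{thm}\label{dirichlet}
For every bounded open set $\Omega\subset\rn$, $n\ge2$, and every $\lambda>0$,
\begin{equation}\label{riesz-d}
\sum_{k:\,\lambda_k<\lambda}(\lambda-\lambda_k)\le W(\lambda)\left(1-K(n)\frac{J_1^2}{\lambda}\right)_+,
\qquad K(n):=\frac{4n(n+2)}{\big(e+\frac4{\sqrt n}\big)\big(e+\frac6{\sqrt n}\big)}.
\end{equation}
\end{thm}

For $n=2$ the denominator of $K(n)$ is less than $40$, because $e<2\sqrt2$. For $n\ge3$ it is less than $5.03\cdot6.19<32$. Hence
\begin{equation}\label{compare}
K(2)>\frac45>C_1(2),\qquad K(n)>\frac{n(n+2)}8>\frac{5n(n+2)}{48}>C_1(n)\quad(n\ge3),
\end{equation}
and Theorem \ref{dirichlet} contains \cite[Theorem 1.1]{GJL25} in all dimensions.

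The proof in \cite{GJL25} follows Melas. The Fourier density is replaced by its Schwarz symmetrization, which calls for the coarea formula and the P\'olya-Szeg\H{o}, isoperimetric and Hardy-Littlewood inequalities. An extremal problem for the derivative of the symmetrized profile is then solved. Its implicit solution is estimated separately for $n=2$ and $n\ge3$, with the help of a Faber-Krahn bound on $\lambda_1$.

Our starting point is that the weight $\lambda-|\xi|^2$ is radial, so the Riesz mean depends only on the spherical averages of the density. The gap in \eqref{blyk} then measures how far the normalized average is from $1$ inside the sphere $\{|\xi|^2=\lambda\}$ and from $0$ outside it. A Lipschitz function cannot be close to both values at two nearby radii. Pairing each inner radius with its mirror image turns this into \eqref{riesz-d}. The pairing does not require a monotone profile, so there is nothing to rearrange or optimize. The only tools are Plancherel's theorem and the Cauchy-Schwarz and Jensen inequalities.

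Our Lipschitz constant is also smaller than that of \cite{GJL25,Me03} by the factor $2\sqrt n$. Some gain is needed to reach $C_1(n)$ for $n\ge3$. Indeed, in the arXiv text of \cite{GJL25} from July 2025, to which all our citations refer, the integral
$$\int_{\sqrt\lambda-J_1/2}^{\sqrt\lambda}(\sqrt\lambda-r)\Big(r-\sqrt\lambda+\frac{J_1}2\Big)\,dr=\frac{J_1^3}{48}$$
is evaluated as $5J_1^3/48$, so the computation there yields $C_1(n)/5$. By \eqref{compare}, the theorem is nevertheless true as stated there.

As in \cite[Corollary 1.2]{GJL25}, there is a consequence for P\'olya's conjecture.

\begin{cor}\label{cor-d}
If $n\ge3$, the first inequality in \eqref{polya} holds for infinitely many $k$.
\end{cor}

Spherical averages remove the symmetrization from the Neumann case too.

\begin{thm}\label{neumann}
For every bounded open set $\Omega\subset\rn$, $n\ge2$, with discrete Neumann spectrum, and every $\gamma>0$,
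\begin{equation}\label{riesz-n}
\sum_{k:\,\gamma_k<\gamma}(\gamma-\gamma_k)\ge W(\gamma)\left(1+\sqrt n\cdot\frac{n(n+2)}3\frac{J_1^4}{\gamma^{1/2}(4J_1^2+\gamma)^{3/2}}\right).
\end{equation}
\end{thm}

Without the factor $\sqrt n$ this is \cite[Theorem 1.3]{GJL25}. We also recover \cite[Corollary 1.4]{GJL25}.

\begin{cor}\label{cor-n}
If $n\ge5$ and the Neumann spectrum is discrete, the second inequality in \eqref{polya} holds for infinitely many $k$.
\end{cor}

Several ingredients are borrowed. The Fourier representation of the Riesz means comes from \cite{Be72,Kr92,La97,LY83}, and the idea of a Lipschitz bound in terms of $I(\Omega)$ is due to Melas. The two remainders in \eqref{gap} below appear in abstract form in \cite[Section 3.1]{FLP26}. Estimate \eqref{lip} is an elementary version of the Mandelstam-Tamm bound \cite{MT45}. Lemma \ref{lem-first} is a weak form of the Li-Yau bound for $\lambda_1$, which we prove by the classical maximal entropy argument for Gaussians. The square root and the tangent line used in Section 3 are taken from \cite{GJL25}.

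Section 2 contains the proofs of Theorem \ref{dirichlet} and Corollary \ref{cor-d}, and Section 3 those of Theorem \ref{neumann} and Corollary \ref{cor-n}.

\section{Improved Berezin-Li-Yau inequality}
\hskip\parindent
This section treats the Dirichlet problem. Translate $\Omega$ so that $I(\Omega)=\int_\Omega|x|^2\,dx$. Functions on $\Omega$ are extended by zero, and $\hat u(\xi)=(2\pi)^{-n/2}\int u(x)e^{-ix\cdot\xi}\,dx$. The plane waves $w_\xi(x)=|\Omega|^{-1/2}e^{ix\cdot\xi}$ are unit vectors of $L^2(\Omega)$, and
\begin{equation}\label{fourier}
|\hat u(\xi)|^2=\frac{|\Omega|}{(2\pi)^n}|\langle u,w_\xi\rangle|^2,\qquad u\in L^2(\Omega).
\end{equation}
Let $\phi_k\in H^1_0(\Omega)$ be orthonormal eigenfunctions for the $\lambda_k$. By Plancherel's theorem,
\begin{equation}\label{plancherel}
\int_\rn|\hat\phi_k(\xi)|^2\,d\xi=1,\qquad\int_\rn|\xi|^2|\hat\phi_k(\xi)|^2\,d\xi=\lambda_k.
\end{equation}

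Let $d\theta$ be the uniform probability measure on $\sph$, and let $\mathcal H=L^2(\sph\times\Omega,d\theta\,dx)$. A bounded operator on $L^2(\Omega)$ acts on $\mathcal H$ in the variable $x$, with the same norm. Given $\lambda>0$, set
\begin{equation}\label{def-E}
\kappa:=J_1\sqrt{n/\lambda},\qquad E_r(\theta,x):=w_{r\sqrt\lambda\,\theta}(x)\quad(r\ge0).
\end{equation}
Each $E_r$ is a unit vector of $\mathcal H$.

\begin{lem}\label{lem-lip}
For all $r,s\ge0$ and every orthogonal projection $P$ on $L^2(\Omega)$,
\begin{equation}\label{lip}
\|PE_r\|^2-\|PE_s\|^2\le\|E_r-E_s\|\le\frac{|r-s|}{2\kappa}.
\end{equation}
\end{lem}
\begin{proof}
The operator $P-\frac12$ is self-adjoint with norm $\frac12$, and $\|E_r\|=\|E_s\|=1$. Hence
$$\|PE_r\|^2-\|PE_s\|^2=\mathrm{Re}\,\big\langle(P-\tfrac12)(E_r-E_s),E_r+E_s\big\rangle\le\|E_r-E_s\|.$$
Since $|e^{ia}-e^{ib}|\le|a-b|$ for real $a,b$, and $\int_\sph(x\cdot\theta)^2\,d\theta=|x|^2/n$, we also have
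\[
\|E_r-E_s\|^2\le\frac{\lambda(r-s)^2}{|\Omega|}\int_\Omega\frac{|x|^2}{n}\,dx=\frac{(r-s)^2}{4\kappa^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-first}
We have $\sqrt{\lambda_1}\ge2nJ_1/e$.
\end{lem}
\begin{proof}
By \eqref{fourier} and \eqref{plancherel}, $\rho(x,\xi)=|\Omega|^{-1}\chi_\Omega(x)|\hat\phi_1(\xi)|^2$ is a probability density on $\rr^{2n}$ with $\rho\le(2\pi)^{-n}$. The function $q(x,\xi)=\frac n2\left(4J_1^2|x|^2+|\xi|^2/\lambda_1\right)$ has mean $n$ with respect to $\rho$. Jensen's inequality gives
\[
e^{-n}\le\int_{\rr^{2n}}e^{-q}\rho\,dx\,d\xi\le\frac1{(2\pi)^n}\int_{\rr^{2n}}e^{-q}\,dx\,d\xi=\left(\frac{\sqrt{\lambda_1}}{2nJ_1}\right)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Denote the left side of \eqref{riesz-d} by $R_D(\lambda)$. It vanishes for $\lambda\le\lambda_1$, so let $\lambda>\lambda_1$. By Lemma \ref{lem-first},
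\begin{equation}\label{kappa}
\kappa\le\frac e{2\sqrt n}<1.
\end{equation}
Let $P$ be the orthogonal projection onto the span of $\{\phi_k:\lambda_k<\lambda\}$, and put $f(r)=\|PE_r\|^2\in[0,1]$. By \eqref{plancherel}, \eqref{fourier} and the substitution $\xi=r\sqrt\lambda\,\theta$,
$$R_D(\lambda)=\frac{|\Omega|}{(2\pi)^n}\int_\rn(\lambda-|\xi|^2)\|Pw_\xi\|^2\,d\xi
=W(\lambda)\,\frac{n(n+2)}2\int_0^\infty(1-r^2)r^{n-1}f(r)\,dr,$$
where the integrals converge absolutely. The weight $p(r)=\frac{n(n+2)}2|1-r^2|r^{n-1}$ has integral $1$ over $[0,1]$. Therefore
\begin{equation}\label{gap}
1-\frac{R_D(\lambda)}{W(\lambda)}=\int_0^1p(r)\big(1-f(r)\big)\,dr+\int_1^\infty p(r)f(r)\,dr,
\end{equation}
and both integrands are non-negative.

Now pair the radii $1-t$ and $1+t$ for $0\le t\le\kappa$. The weights satisfy
$$p(1\pm t)=\frac{n(n+2)}2\,t(2\pm t)(1\pm t)^{n-1}\ge n(n+2)\,t(1-t)^n,$$
and Lemma \ref{lem-lip} gives
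$$\big(1-f(1-t)\big)+f(1+t)\ge1-\frac t\kappa.$$
Insert these bounds in \eqref{gap}, discard all other radii, and substitute $t=\kappa v$. As $\kappa<1$, Bernoulli's inequality gives $1-\kappa v\ge(1-v)^\kappa$ for $v\in[0,1]$. Thus
\begin{align*}
1-\frac{R_D(\lambda)}{W(\lambda)}&\ge n(n+2)\int_0^\kappa t(1-t)^n\Big(1-\frac t\kappa\Big)\,dt\\
&\ge n(n+2)\kappa^2\int_0^1v(1-v)^{n\kappa+1}\,dv=\frac{n(n+2)\kappa^2}{(n\kappa+2)(n\kappa+3)}.
\end{align*}
In the numerator $\kappa^2=nJ_1^2/\lambda$, and in the denominator $n\kappa\le e\sqrt n/2$ by \eqref{kappa}. So the last expression is at least $K(n)J_1^2/\lambda$, which proves \eqref{riesz-d}.
\end{proof}

\begin{rem}\rm
If \eqref{riesz-d} holds with a constant $C$ in place of $K(n)$, then $\lambda_1\ge CJ_1^2$. So a bound like Lemma \ref{lem-first} is part of the theorem. For the unit ball, $\lambda_1\sim n^2/4$ and $J_1^2\to1/4$ as $n\to\infty$, which forces $C\le(1+o(1))n^2$. Hence $K(n)\sim4e^{-2}n^2$ has the best possible order of growth.
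\end{rem}

\begin{rem}\rm
For $\lambda>\lambda_1$, Theorem \ref{dirichlet} also improves the implicit bound \cite[Theorem 2.4]{GJL25}. That bound equals $W(\lambda)$ times the largest mean of $\Theta(r)=\frac12((n+2)r^n-nr^{n+2})$ over a subinterval of $(0,\infty)$ of length $\delta=J_1/\sqrt\lambda\le e/(2n)$. For $|r-1|\le\delta/2$ we have $|\Theta'(r)|=p(r)\le2n(n+2)|r-1|$, because $(1+\delta/2)^n\le e^{e/4}<2$. Since $\Theta(1)=1$, the largest mean is at least $1-n(n+2)\delta^2/12>0$, whereas $K(n)>n(n+2)/10$ by \eqref{compare}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor-d}]
Note that $W'(\lambda)=(2\pi)^{-n}\omega(n)|\Omega|\lambda^{n/2}$, and that $R_D(\lambda)=\int_0^\lambda\mathcal N^D(t)\,dt$ with $\mathcal N^D(t)=\#\{k:\lambda_k<t\}$. Suppose that $W'(\lambda_k)<k$ for all large $k$. The index $k=\mathcal N^D(t)+1$ satisfies $\lambda_k\ge t$, so $W'(t)<\mathcal N^D(t)+1$ for large $t$. Integration gives $W(\lambda)-R_D(\lambda)\le\lambda+O(1)$ as $\lambda\to\infty$. By Theorem \ref{dirichlet}, this difference is eventually at least a positive multiple of $\lambda^{n/2}$. For $n\ge3$ this is a contradiction.
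\end{proof}

\section{Improved Kr\"oger inequality}
\hskip\parindent
Assume now that the Neumann spectrum is discrete, and let $\{u_k\}$ be an orthonormal basis of eigenfunctions for the $\gamma_k$. Fix $\gamma>0$, and define $\kappa$ and $E_r$ by \eqref{def-E} with $\gamma$ in place of $\lambda$. No upper bound on $\kappa$ is needed here.

\begin{proof}[Proof of Theorem \ref{neumann}]
Denote the left side of \eqref{riesz-n} by $R_N(\gamma)$. Define a contraction $S$ on $L^2(\Omega)$ by $Su_k=(1-\gamma_k/\gamma)_+^{1/2}u_k$, and put $g(r)=\|SE_r\|$. By Plancherel's theorem and \eqref{fourier},
\begin{equation}\label{trace-n}
R_N(\gamma)=\frac{\gamma|\Omega|}{(2\pi)^n}\int_\rn\|Sw_\xi\|^2\,d\xi
=W(\gamma)\,\frac{n(n+2)}2\int_0^\infty g(r)^2r^{n-1}\,dr.
\end{equation}
The plane wave $w_\xi$ lies in the Neumann form domain $H^1(\Omega)$, so
$$\|Sw_\xi\|^2\ge\sum_{k\ge1}\Big(1-\frac{\gamma_k}\gamma\Big)|\langle w_\xi,u_k\rangle|^2
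=1-\frac{\|\nabla w_\xi\|^2}\gamma=1-\frac{|\xi|^2}\gamma.$$
Thus $g(r)^2\ge1-r^2$, and the interval $[0,1]$ contributes at least $W(\gamma)$ to \eqref{trace-n}.

By Lemma \ref{lem-lip}, $|g(r)-g(s)|\le\|E_r-E_s\|\le|r-s|/(2\kappa)$. Let $b=\sqrt{1+4\kappa^2}$; the tangent to $\sqrt{1-r^2}$ at $r=1/b$ has slope $-1/(2\kappa)$. Since $g(1/b)\ge2\kappa/b$, we get
$$g(r)\ge\frac{2\kappa}b-\frac{r-1/b}{2\kappa}=\frac{b-r}{2\kappa},\qquad1\le r\le b.$$
Add the contribution of $[1,b]$ to \eqref{trace-n}. Using $r^{n-1}\ge1$ and $b-1=4\kappa^2/(b+1)\ge2\kappa^2/b$, we find
$$\frac{R_N(\gamma)}{W(\gamma)}-1\ge\frac{n(n+2)}2\,\frac{(b-1)^3}{12\kappa^2}
\ge\frac{n(n+2)}3\,\frac{\kappa^4}{b^3}
=\frac{n(n+2)}3\,\frac{n^2J_1^4}{\gamma^{1/2}(4nJ_1^2+\gamma)^{3/2}}.$$
Since $4nJ_1^2+\gamma\le n(4J_1^2+\gamma)$, inequality \eqref{riesz-n} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-n}]
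Let $\mathcal N^N(t)=\#\{k:\gamma_k<t\}$, and suppose that $k-1<W'(\gamma_k)$ for all large $k$. The index $k=\mathcal N^N(t)$ satisfies $\gamma_k<t$, so $\mathcal N^N(t)<W'(t)+1$ for large $t$. Integration gives $R_N(\gamma)-W(\gamma)\le\gamma+O(1)$ as $\gamma\to\infty$. By Theorem \ref{neumann}, this difference is eventually at least a positive multiple of $\gamma^{n/2-1}$. For $n\ge5$ this is a contradiction.
\end{proof}

\end{document}
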